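\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\ep}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vc{u}_\ep}
\newcommand{\vme}{\vc{m}_\ep}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfz}{\boldsymbol{\zeta}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ma}{\mathrm{Ma}}
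\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\E}{\mathbb{E}}
\newcommand{\toM}{\stackrel{\mathcal{M}}{\to}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Mosco convergence and the incompressible limit\\ for ill--prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low Mach number limit of the barotropic Navier--Stokes system on arbitrary bounded open sets $\Ome\subset R^d$, $d\in\{2,3\}$. For adiabatic exponents $\gamma\ge3$ if $d=3$, and $\gamma>2$ if $d=2$, Mosco convergence of $\Ome$ to $\Omega$ leads to the incompressible system in $\Omega$, however slowly the Mach number vanishes. If $\Omega$ is Lipschitz, Mosco convergence is also necessary. The remaining exponents $\gamma>d/2$ are covered under an explicit capacity condition, weaker than the rate conditions used so far. The convergence is global in time and the data may be ill--prepared.
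\end{abstract}

\section{Introduction}\label{P}

We ask which perturbations of the physical domain leave the incompressible limit of a viscous fluid unchanged. Let $\Ome$ and $\Omega$ be open subsets of a ball $D\subset R^d$, $d\in\{2,3\}$, where $\ep$ runs through a sequence tending to zero. In $(0,T)\times\Ome$, with $T<\infty$ arbitrary, the density $\vre$ and the velocity $\vue$ satisfy
\begin{align}
\partial_t\vre+\Div(\vre\vue)&=0,\label{P1}\\
\partial_t(\vre\vue)+\Div(\vre\vue\otimes\vue)+\frac1{\Ma^2}\Grad p(\vre)&=\Div\mathbb S(\Grad\vue)+\vre\vc f,\label{P2}\\
\vue|_{\partial\Ome}&=0,\label{P3}
\end{align}
where $\mathbb S(\Grad\vu)=\mu\big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb I\big)+\eta\,\Div\vu\,\mathbb I$. Our standing hypotheses are
\begin{equation}\label{P4}
\begin{gathered}
\Ma=\Ma(\ep)\to0,\quad \mu>0,\quad\eta\ge0,\quad\vc f\in L^\infty((0,T)\times D;R^d),\quad\gamma>\frac d2,\\
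p\in C[0,\infty)\cap C^1(0,\infty),\quad p'>0,\quad
0<\liminf_{\vr\to\infty}\frac{p(\vr)}{\vr^\gamma}\le\limsup_{\vr\to\infty}\frac{p(\vr)}{\vr^\gamma}<\infty.
\end{gathered}
\end{equation}

The question was raised by Bella, Feireisl, and Oschmann \cite{BFO}. They assume that $\Ome$ converge in the sense of Mosco to a domain of class $C^{2+\nu}$, that the data are regular and well--prepared, and that $\Ma$ vanishes fast enough in terms of the geometry. They obtain convergence on the life span of the strong solution of the limit problem. Our aim is to dispense with these additional restrictions.

\subsection{Mosco convergence and capacity}

Functions in $W^{1,2}_0$ are always extended by zero.

\begin{Definition}[\bf Mosco convergence]\label{DP1}
We write $\Ome\toM\Omega$ if the following holds.
\begin{itemize}
\item {\bf(M1)} If $v_\ep\in W^{1,2}_0(\Ome)$ and $v_\ep\to v$ weakly in $W^{1,2}_0(D)$ along a subsequence, then $v\in W^{1,2}_0(\Omega)$.
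\item {\bf(M2)} Every solenoidal $\bfphi\in C^1_c(\Omega;R^d)$ is the strong limit in $W^{1,2}_0(D;R^d)$ of solenoidal fields $\bfphi_\ep\in W^{1,2}_0(\Ome;R^d)$.
\end{itemize}
\end{Definition}

The rate condition of \cite{BFO} requires the fields in {\bf(M2)} to satisfy
\begin{equation}\label{P5}
\bfphi_\ep\in W^{1,r}_0(\Ome;R^d),\quad\Ma^{2/\gamma}\|\Grad\bfphi_\ep\|_{L^r}\lesssim1\quad\mbox{for some }r>\frac{d\gamma}{2\gamma-d}.
\end{equation}
It is automatic if $\gamma>6$, $d=3$, or $\gamma>2$, $d=2$.

We work with capacity instead. For a compact set $K\subset R^d$, let $K^\delta=\{x:\dist[x,K]\le\delta\}$ and
\[
\capa(K)=\inf\big\{\|v\|^2_{W^{1,2}(R^d)}:\ v\in C^\infty_c(R^d),\ v\ge1\mbox{ on }K\big\}.
\]
The infimum does not change if all continuous $v\in W^{1,2}(R^d)$ are admitted. Capacity is monotone, subadditive, and translation invariant, and $\capa(K^\delta)\to\capa(K)$ as $\delta\to0$; see \cite[Chapter 2]{AH}. We introduce the length
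\begin{equation}\label{P6}
\ell(\ep)=\begin{cases}
0&\mbox{if }d=3,\ \gamma\ge3,\mbox{ or }d=2,\ \gamma>2,\\
\Ma^{2/(3-\gamma)}&\mbox{if }d=3,\ \frac32<\gamma<3,\\
\exp(-\Ma^{-2})&\mbox{if }d=2,\ \gamma=2,\\
\Ma&\mbox{if }d=2,\ 1<\gamma<2,
\end{cases}
\end{equation}
and the condition
\begin{itemize}
\item {\bf(M3)} $\capa\big((Q\setminus\Ome)^{\ell(\ep)}\big)\to0$ for every compact $Q\subset\Omega$.
\end{itemize}
If $\ell=0$, then {\bf(M3)} is equivalent to {\bf(M2)}, see Corollary \ref{CT1}.

\subsection{Weak solutions}

Fix $\ovr>0$ and set
\[
H(\vr)=\vr\int_{\ovr}^\vr\frac{p(z)-p(\ovr)}{z^2}\D z.
\]

\begin{Definition}[\bf Weak solution]\label{DP2}
A \emph{weak solution} of \eqref{P1}--\eqref{P3} with initial density $\vr_{0,\ep}$ and initial momentum $\vc m_{0,\ep}$ is a pair
\[
0\le\vre\in L^\infty(0,T;L^\gamma(\Ome)),\quad\vue\in L^2(0,T;W^{1,2}_0(\Ome;R^d))
\]
with the following properties.
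\begin{itemize}
\item {\bf Equation of continuity.} For all $\varphi\in C^1_c([0,T)\times R^d)$,
\begin{equation}\label{P7}
\int_0^T\!\!\int_{\Ome}[\vre\partial_t\varphi+\vre\vue\cdot\Grad\varphi]\dx\dt=-\int_{\Ome}\vr_{0,\ep}\varphi(0,\cdot)\dx.
\end{equation}
\item {\bf Momentum equation.} For all $\bfphi\in C^1_c([0,T)\times\Ome;R^d)$,
\begin{multline}\label{P8}
\int_0^T\!\!\int_{\Ome}\Big[\vre\vue\cdot\partial_t\bfphi+\vre\vue\otimes\vue:\Grad\bfphi+\frac{p(\vre)}{\Ma^2}\Div\bfphi\Big]\dx\dt\\
=\int_0^T\!\!\int_{\Ome}[\mathbb S(\Grad\vue):\Grad\bfphi-\vre\vc f\cdot\bfphi]\dx\dt-\int_{\Ome}\vc m_{0,\ep}\cdot\bfphi(0,\cdot)\dx.
\end{multline}
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{P9}
\int_{\Ome}\Big[\frac12\vre|\vue|^2+\frac{H(\vre)}{\Ma^2}\Big](\tau,\cdot)\dx+\int_0^\tau\!\!\int_{\Ome}\mathbb S(\Grad\vue):\Grad\vue\dx\dt\\
\le E_{0,\ep}+\int_0^\tau\!\!\int_{\Ome}\vre\vc f\cdot\vue\dx\dt,\qquad
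E_{0,\ep}=\int_{\Ome}\Big[\frac{|\vc m_{0,\ep}|^2}{2\vr_{0,\ep}}+\frac{H(\vr_{0,\ep})}{\Ma^2}\Big]\dx.
\end{multline}
\end{itemize}
\end{Definition}

This is the notion used in \cite{BFO}, since $H$ differs from the pressure potential by an affine function and the total mass is conserved. For existence on general domains we refer to \cite{FNP}. Outside $\Ome$ we set $\vre=\ovr$ and $\vc m_{0,\ep}=0$.

A weak solution of the \emph{incompressible system} in $\Omega$ with datum $\vu_0$ is a field
\[
\vu\in L^\infty(0,T;L^2(\Omega;R^d))\cap L^2(0,T;W^{1,2}_0(\Omega;R^d)),\quad\Div\vu=0,
\]
such that, for all solenoidal $\bfphi\in C^\infty_c([0,T)\times\Omega;R^d)$,
\begin{equation}\label{P10}
\int_0^T\!\!\int_\Omega[\ovr\vu\cdot\partial_t\bfphi+\ovr\vu\otimes\vu:\Grad\bfphi-\mu\Grad\vu:\Grad\bfphi+\ovr\vc f\cdot\bfphi]\dx\dt=-\int_\Omega\ovr\vu_0\cdot\bfphi(0,\cdot)\dx.
\end{equation}
We also consider the energy inequality
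\begin{equation}\label{P11}
\int_\Omega\frac{\ovr}2|\vu|^2(\tau,\cdot)\dx+\mu\int_0^\tau\!\!\int_\Omega|\Grad\vu|^2\dx\dt\le E_0+\int_0^\tau\!\!\int_\Omega\ovr\vc f\cdot\vu\dx\dt\quad\mbox{for a.a. }\tau.
\end{equation}
Let $\mathbb P$ be the $L^2$--projection onto the closure of the solenoidal fields in $C^\infty_c(\Omega;R^d)$. We call $\vu$ a \emph{Leray--Hopf solution} if \eqref{P11} holds with
\begin{equation}\label{P12}
E_0=\int_\Omega\frac{\ovr}2|\mathbb P\vu_0|^2\dx.
\end{equation}

\subsection{Main results}

\subsubsection{Initial data}

We only assume
\begin{equation}\label{P13}
E_{0,\ep}\to E_0<\infty,\quad\vc m_{0,\ep}\to\ovr\vu_0\mbox{ weakly in }L^{\frac{2\gamma}{\gamma+1}}(D;R^d),\quad\vu_0\in L^2(D;R^d).
\end{equation}
Any family of data with bounded energy has a subsequence of this kind. We call the data \emph{well--prepared} if \eqref{P12} holds. The data considered in \cite{BFO} are well--prepared in this sense.

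\subsubsection{Convergence}

\begin{mdframed}
\begin{Theorem}[\bf Asymptotic limit]\label{TP1}
Assume \eqref{P4}, and let $\Ome,\Omega\subset D$ be open sets with $\Ome\toM\Omega$. If $d=3$, $\gamma<3$, or $d=2$, $\gamma\le2$, assume also {\bf(M3)}. Let $(\vre,\vue)$ be weak solutions with data satisfying \eqref{P13}.

Then $\vre\to\ovr$ in $L^\infty(0,T;L^\gamma(D))$ and, up to a subsequence,
\begin{equation}\label{P14}
\vue\to\vu\mbox{ weakly in }L^2(0,T;W^{1,2}_0(D;R^d)).
\end{equation}
Along any such subsequence, the following holds.
\begin{enumerate}
\item[(i)] The limit $\vu$ is a weak solution of the incompressible system in $(0,T)\times\Omega$ with datum $\vu_0$, and it satisfies \eqref{P11}. For well--prepared data, it is a Leray--Hopf solution.
\item[(ii)] If \eqref{P11} is an equality, then $\vue\to\vu$ strongly in $L^2((0,T)\times D;R^d)$ and in $L^2(0,T';W^{1,2}_0(D;R^d))$ for all $T'<T$.
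\item[(iii)] Suppose that for every $\lambda>0$ the problem
\begin{equation}\label{P15}
\Grad\Div\vc w+\lambda\vc w=0\mbox{ in }\Omega,\quad\vc w\in W^{1,2}_0(\Omega;R^d),
\end{equation}
has only the zero solution. Then $\vue\to\vu$ strongly in $L^2((0,T)\times D;R^d)$, also for ill--prepared data.
\end{enumerate}
\end{Theorem}
\end{mdframed}

In the range where {\bf(M3)} is not needed, the hypothesis on the domains cannot be weakened.

\begin{mdframed}
\begin{Theorem}[\bf Characterization of admissible perturbations]\label{TP2}
Assume \eqref{P4}, with $\gamma\ge3$ if $d=3$ and $\gamma>2$ if $d=2$. Let $\Ome\subset D$ be open and let $\Omega\subset D$ be a Lipschitz domain. For each $\vc f\in L^\infty((0,T)\times D;R^d)$, let $(\vre,\vue)$ be a family of weak solutions with $\vr_{0,\ep}=\ovr$, $\vc m_{0,\ep}=0$.

Then $\Ome\toM\Omega$ if and only if, for every $\vc f$, every weak limit point of $(\vue)$ in $L^2(0,T;W^{1,2}_0(D;R^d))$ is the zero extension of a Leray--Hopf solution in $\Omega$ with $\vu_0=0$.
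\end{Theorem}
\end{mdframed}

\begin{Remark}\label{RP1}
Conditions {\bf(M2)} and \eqref{P5} imply {\bf(M3)}, see Lemma \ref{LA1}. Hence (i), (ii), and the classical weak--strong uniqueness principle \cite[Chapter V]{Sohr} contain the main theorem of \cite{BFO}. For $d=3$, the range free of any rate condition grows from $\gamma>6$ to $\gamma\ge3$. For $d=2$, this range remains $\gamma>2$.

We do not know whether {\bf(M3)} can be dropped for all $\gamma>d/2$, and we do not claim that it is necessary when $\ell>0$. For $d=3$, the length $\ell$ is the scale at which our estimate of the convective term becomes critical: a ball of radius $\ell$ filled with density $1/\ell$ has potential energy of order one.
\end{Remark}

The closest work after \cite{BFO} is that of Bella, Lemming, Marziani, and Oschmann \cite{BLMO}. It allows for a Brinkman term in the limit, which we do not consider, and it keeps well--prepared data and a rate condition similar to \eqref{P5}. At fixed Mach number, tiny well separated holes were treated for $\gamma>3$, $d=3$ in \cite{OP}, and for $\gamma>2$, $d=2$ in \cite{NO}. The low Mach number limit on varying exterior domains is studied in \cite{FKKS}. On a fixed smooth domain, \eqref{P15} is the overdetermined Neumann problem of Schiffer, and assertion (iii) is due to Desjardins, Grenier, Lions, and Masmoudi \cite{DGLM}. Their proof uses boundary layers, which are not available here.

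Our proof rests on two constructions. The first makes a solenoidal field vanish on an \emph{arbitrary} compact set at a cost controlled by its capacity. The second applies this to the holes together with the set where $\int_0^T|\vue|^2\dt$ is large, so that the test functions depend on the solution. Section \ref{B} collects the uniform bounds, and Section \ref{T} contains the two constructions. Theorem \ref{TP1} is proved in Section \ref{C}. Section \ref{A} contains the proof of Theorem \ref{TP2} and examples.

\section{Uniform bounds}\label{B}

No hypothesis on the domains is used in this section. We abbreviate $L^q(0,T;L^r(D))$ to $L^qL^r$, and similarly for Sobolev spaces, and we write $\vme=\vre\vue$.

Since $H(\ovr)=H'(\ovr)=0$ and $H''(\vr)=p'(\vr)/\vr$, hypothesis \eqref{P4} gives $H(\vr)\approx(\vr-\ovr)^2$ on $[0,2\ovr]$ and $H(\vr)\approx\vr^\gamma$ on $[2\ovr,\infty)$. Integration by parts gives $\int_D\mathbb S(\Grad\vue):\Grad\vue\dx\ge\mu\int_D|\Grad\vue|^2\dx$. Set $\vr_{\ep,\rm res}=\vre\mathbf 1_{\{\vre>2\ovr\}}$. By \eqref{P9}, \eqref{P13}, and Gr\"onwall's lemma,
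\begin{gather}
\|\vre|\vue|^2\|_{L^\infty L^1}+\|\vue\|_{L^2W^{1,2}}\lesssim1,\label{B1}\\
\|(\vre-\ovr)\mathbf 1_{\{\vre\le2\ovr\}}\|^2_{L^\infty L^2}+\|\vr_{\ep,\rm res}\|^\gamma_{L^\infty L^\gamma}\lesssim\Ma^2.\label{B2}
\end{gather}
Thus $\vre\to\ovr$ in $L^\infty L^\gamma$, and \eqref{P14} holds for a subsequence. As $\gamma>d/2$, we have $W^{1,2}_0(D)\hookrightarrow L^{2\gamma/(\gamma-1)}(D)$, and H\"older's inequality yields
\begin{equation}\label{B3}
\|\vme\|_{L^\infty L^{2\gamma/(\gamma+1)}}\lesssim1,\quad\|\vme-\ovr\vue\|_{L^2L^1}\to0,\quad\|(\vre-\ovr)|\vue|^2\|_{L^1L^1}\to0.
\end{equation}

The functions $s_\ep=(\vre-\ovr)/\Ma$ are bounded in $L^\infty L^1$, and \eqref{P7} gives
\begin{equation}\label{B4}
\Ma\,\partial_ts_\ep+\Div\vme=0\quad\mbox{in }\mathcal D'((0,T)\times R^d).
\end{equation}
Finally, let $c^2=p'(\ovr)$ and write
\begin{equation}\label{B5}
\frac{p(\vre)-p(\ovr)}{\Ma}=c^2s_\ep+\pi_{\ep,1}+\pi_{\ep,2},
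\end{equation}
where $\pi_{\ep,1}$ and $\pi_{\ep,2}$ are the parts of the remainder on $\{\vre\le2\ovr\}$ and $\{\vre>2\ovr\}$, respectively. For every $\theta>0$,
\[
|p(\vr)-p(\ovr)-c^2(\vr-\ovr)|\le\theta|\vr-\ovr|+C_\theta|\vr-\ovr|^2\quad\mbox{on }[0,2\ovr].
\]
Therefore \eqref{B2} implies
\begin{equation}\label{B6}
\|\pi_{\ep,1}\|_{L^\infty L^2}\lesssim1,\quad\|\pi_{\ep,1}\|_{L^\infty L^1}\to0,\quad
\|\pi_{\ep,2}\|_{L^\infty L^1}+\|s_\ep\mathbf 1_{\{\vre>2\ovr\}}\|_{L^\infty L^1}\lesssim\Ma.
\end{equation}

\section{Test functions}\label{T}

Throughout, $\omega_\delta(x)=\delta^{-d}\omega(x/\delta)$ is a non--negative even mollifier supported in $\{|x|\le\delta\}$.

\subsection{A solenoidal cut--off for arbitrary compact sets}

\begin{Proposition}\label{PT1}
Let $U\subset R^d$ be bounded and open, $\bfphi\in C^\infty_c(U;R^d)$, and $\theta>0$. There is a constant $C=C(U,\bfphi,\theta)$ with the following property. For every compact $K\subset R^d$ there is $\bfphi_K\in C^\infty_c(U\setminus K;R^d)$ such that
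\begin{equation}\label{T1}
\|\bfphi_K-\bfphi\|_{W^{1,2}}\le\theta+C\capa(K)^{1/2},\qquad\|\bfphi_K\|_{L^\infty}+\|\Div\bfphi_K\|_{L^\infty}\le C.
\end{equation}
If $\Div\bfphi=0$, we may take $\Div\bfphi_K=0$.
\end{Proposition}

We approximate $\bfphi$ by a superposition of curves and discard the curves that meet $K$. Three classical ideas enter: the decomposition of solenoidal fields into curves (Smirnov \cite{Sm}), the relation between capacity and families of curves (Fuglede \cite{Fu}), and the gain of half a derivative by averaging over directions, known from the X--ray transform and from velocity averaging \cite{GLPS}.

\begin{proof}
{\bf Step 1: Elementary fields.} Let $\Gamma$ be an oriented polygonal path of length $|\Gamma|>0$ from $x_0$ to $x_1$. It is closed if $x_0=x_1$. Let $\E$ denote the average, with respect to Haar measure, over the rotations $O$ in a neighbourhood of the identity in $SO(d)$. Let $\sigma_O$ be the arc length measure on $O\Gamma$, counted with multiplicity, and let $\vc J_O$ be the vector measure given by $\int\vc v\cdot\D\vc J_O=\int_{O\Gamma}\vc v\cdot\D\vc l$. Then
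\begin{equation}\label{T2}
\Div\vc J_O=\delta_{Ox_0}-\delta_{Ox_1}.
\end{equation}
An edge of $\Gamma$ with unit direction $e$ contributes at most $C\min\{1,|\xi\cdot Oe|^{-1}\}$ to the moduli of the Fourier transforms $\widehat\sigma_O(\xi)$ and $\widehat{\vc J}_O(\xi)$. The direction $Oe$ has a bounded density on $S^{d-1}$, and
\[
\int_{S^{d-1}}\min\{1,|\xi\cdot n|^{-2}\}\D n\lesssim\langle\xi\rangle^{-1},\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
Consequently,
\begin{equation}\label{T3}
\E|\widehat\sigma_O(\xi)|^2+\E|\widehat{\vc J}_O(\xi)|^2\le C\langle\xi\rangle^{-1}.
\end{equation}
We call
\[
\vc w=\E[\vc J_O*\alpha],\quad\alpha\in C^\infty_c(R^d),
\]
an \emph{elementary field} if all the sets $\supp\alpha+O\Gamma$ lie in one compact subset of $U$. We call it closed if $\Gamma$ is closed.

\medskip
{\bf Step 2: Cutting an elementary field.} Let $v\in C^\infty_c(R^d)$, $v\ge2$ on $K$, and put
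\[
g=|\Grad v|+\frac{|v|}{|\Gamma|},\quad G_O(y)=\int g(y+z)\D\sigma_O(z),\quad\beta_O=\alpha\min\{G_O,1\},\quad
\vc w_K=\E[\vc J_O*(\alpha-\beta_O)].
\]
The fundamental theorem of calculus along the path gives $G_O(y)\ge\max_{y+O\Gamma}|v|$. If $v(x)\ge1$ and $z\in O\Gamma$, then $x\in(x-z)+O\Gamma$, and hence $(\alpha-\beta_O)(x-z)=0$. Thus $\vc w_K$ vanishes on the neighbourhood $\{v\ge1\}$ of $K$. It is a Lipschitz field with compact support in $U\setminus K$. From $|\alpha-\beta_O|\le|\alpha|$ and \eqref{T2} we get
\begin{equation}\label{T4}
|\vc w_K|\le|\Gamma|\,\|\alpha\|_{L^\infty},\quad|\Div\vc w_K|\le2\|\alpha\|_{L^\infty},\quad\Div\vc w_K=0\mbox{ if }\Gamma\mbox{ is closed}.
\end{equation}

By Plancherel's theorem and \eqref{T3},
\[
\E\|G_O\|^2_{W^{1/2,2}}\approx\int\langle\xi\rangle\,\E|\widehat\sigma_O|^2\,|\widehat g|^2\D\xi\lesssim\|g\|^2_{L^2}\lesssim\|v\|^2_{W^{1,2}}.
\]
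The truncation $G\mapsto\min\{G,1\}$ increases neither the $L^2$ norm nor the Gagliardo seminorm, and multiplication by $\alpha$ is bounded on $W^{1/2,2}(R^d)$. Hence $\E\|\beta_O\|^2_{W^{1/2,2}}\lesssim\|v\|^2_{W^{1,2}}$. The Cauchy--Schwarz inequality and a second use of \eqref{T3} give
\begin{equation}\label{T5}
\|\vc w-\vc w_K\|^2_{W^{1,2}}\lesssim\int\langle\xi\rangle^2\,\E|\widehat{\vc J}_O|^2\,\E|\widehat\beta_O|^2\D\xi
\lesssim\E\|\beta_O\|^2_{W^{1/2,2}}\lesssim\|v\|^2_{W^{1,2}}.
\end{equation}
The constants do not depend on $K$ or $v$, and $\|v\|^2_{W^{1,2}}$ can be taken arbitrarily close to $4\capa(K)$.

\medskip
{\bf Step 3: Density.} Let $\Div\bfphi=0$, and suppose that $\vc F\in W^{-1,2}(R^d;R^d)$ annihilates all closed elementary fields. Consider a closed polygon $\Gamma$ in $U_\kappa=\{x:\dist[x,R^d\setminus U]>\kappa\}$. Taking $\alpha=\omega_\kappa$ and shrinking the neighbourhood of the identity, we obtain
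\[
\int_\Gamma(\omega_\kappa*\vc F)\cdot\D\vc l=0.
\]
So the smooth field $\omega_\kappa*\vc F$ is a gradient in $U_\kappa$, and $\int(\omega_\kappa*\vc F)\cdot\bfphi\dx=0$ for small $\kappa$. It follows that $\langle\vc F,\bfphi\rangle=0$. By the Hahn--Banach theorem, $\bfphi$ lies in the $W^{1,2}$--closure of the span of the closed elementary fields.

If $\vc F$ annihilates all elementary fields, the same argument with segments gives $\omega_\kappa*\vc F=0$ in $U_\kappa$. So a general $\bfphi$ lies in the closure of the span of all elementary fields.

In either case, fix a finite sum of such fields within distance $\theta/2$ of $\bfphi$. This choice does not depend on $K$. Apply Step 2 to each summand, and mollify the sum at a sufficiently small scale. Then \eqref{T4} and \eqref{T5} give \eqref{T1}.
\end{proof}

\subsection{Consequences in terms of capacity}

\begin{Corollary}\label{CT1}
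For open sets $\Ome,\Omega\subset D$, the following are equivalent:
\begin{enumerate}
\item[(a)] condition {\bf(M2)};
\item[(b)] every $v\in W^{1,2}_0(\Omega)$ is a strong limit of functions $v_\ep\in W^{1,2}_0(\Ome)$;
\item[(c)] $\capa(Q\setminus\Ome)\to0$ for every compact $Q\subset\Omega$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Assume (c). Proposition \ref{PT1}, with $U\Subset\Omega$ and $K=\overline U\setminus\Ome$, and a diagonal argument give (a) and (b).

Conversely, by subadditivity it suffices to prove (c) for a small closed ball $Q$. Let $\chi$ be a smooth cut--off equal to one near $Q$ and supported in a slightly larger ball. Approximating by functions in $C^\infty_c(\Ome)$, we see that
\begin{equation}\label{T6}
\capa(Q\setminus\Ome)\le\|\chi(1-v_\ep)\|^2_{W^{1,2}}\quad\mbox{for all }v_\ep\in W^{1,2}_0(\Ome).
\end{equation}
There is a solenoidal $\bfphi\in C^\infty_c(\Omega;R^d)$ equal to $\vc e_1$ on $\supp\chi$. Under (a) or (b), we may take $v_\ep\to\bfphi\cdot\vc e_1$ in \eqref{T6}, which gives (c).
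\end{proof}

Thus Definition \ref{DP1} is the usual Mosco convergence of the scalar spaces $W^{1,2}_0(\Ome)$. In \cite{BFO}, the implication (b)$\Rightarrow$(a) was shown for uniformly John domains.

\begin{Lemma}\label{LT1}
Let $K\subset R^d$ be compact, $0<\delta<1$, and $L\ge1$. Then
\[
\capa(K^{L\delta})\le C_L\capa(K^\delta),\qquad\mbox{and}\qquad\capa\big(K^{\delta^{1/L}}\big)\le C_L\capa(K^\delta)\ \mbox{ if }d=2.
\]
\end{Lemma}

\begin{proof}
The set $K^{L\delta}$ is covered by $CL^d$ translates of $K^\delta$, which gives the first inequality.

Let $d=2$ and $R=\delta^{1/L}$. The capacitary potential of $K^\delta$ has the form $v=\mathcal G*\nu$, where $\nu\ge0$ is a finite measure and $\mathcal G=\mathcal G(|z|)$ is the kernel of $(1-\Delta)^{-1}$. It satisfies $v\ge1$ quasi everywhere on $K^\delta$ and $\|v\|^2_{W^{1,2}}=\capa(K^\delta)$, see \cite[Chapter 2]{AH}. Let $M_r$ denote the mean over circles of radius $r\le1$. The mean value formula for $1-\Delta$ gives $M_r\mathcal G(z)\approx\mathcal G(\max\{r,|z|\})$. Moreover, $\mathcal G$ is decreasing, $\mathcal G(r)\approx\log(4/r)$ for $r\le2$, and $\mathcal G(r)\approx r^{-1/2}e^{-r}$ for $r\ge1$. Distinguishing $|z|\le R$ and $|z|>R$, we obtain
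\[
M_\delta\mathcal G(z)\le CL\,M_R\mathcal G(z+h)\quad\mbox{for all }z\in R^2,\ |h|\le R.
\]
Hence $1\le M_\delta v(x)\le CL\,M_Rv(x+h)$ for $x\in K$, $|h|\le R$. The continuous function $CL\,M_Rv$ is therefore admissible for $K^R$, and $\|M_Rv\|_{W^{1,2}}\le\|v\|_{W^{1,2}}$.
\end{proof}

\subsection{Test functions adapted to the solution}

The next lemma uses the fact that the $L^2$ norm in time of the velocity belongs to $W^{1,2}$ in space. It is therefore bounded outside a set of small capacity.

\begin{Lemma}\label{LT2}
Let $\vc v\in L^2(0,T;W^{1,2}_0(D;R^d))$ and $\delta,\Lambda>0$. There is a compact set $Z$ with $\capa(Z)\le\Lambda^{-2}\|\vc v\|^2_{L^2W^{1,2}}$ such that
\begin{equation}\label{T7}
\int_0^T\!\!\int_D|g|\,|\vc v|\,|\Grad(\omega_\delta*\bfz)|\dx\dt\le\Lambda\|g\|_{L^2L^2}\|\Grad\bfz\|_{L^2}
\end{equation}
for all $g\in L^2((0,T)\times D)$ and $\bfz\in C^\infty_c(R^d\setminus Z;R^d)$.
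\end{Lemma}

\begin{proof}
Extend $g$ by zero and put $N[g]=\big(\int_0^T\omega_\delta*|g|^2\dt\big)^{1/2}$, so that $\|N[g]\|_{L^2(R^d)}=\|g\|_{L^2L^2}$. The function $W=N[\vc v]$ is continuous with compact support. By the Cauchy--Schwarz inequality, $|\Grad W^2|\le2W\,N[\Grad\vc v]$. Applying this to $(W^2+\theta^2)^{1/2}-\theta$ and letting $\theta\to0$, we get $\|W\|_{W^{1,2}}\le\|\vc v\|_{L^2W^{1,2}}$. Hence $Z=\{W\ge\Lambda\}$ satisfies the capacity bound. The left--hand side of \eqref{T7} is at most
\[
\int_{R^d}|\Grad\bfz|\int_0^T\omega_\delta*(|g||\vc v|)\dt\dx\le\int_{R^d}|\Grad\bfz|\,W\,N[g]\dx,
\]
and $W<\Lambda$ on $\supp\bfz$.
\end{proof}

For the rest of this section and in Section \ref{C}, we assume the hypotheses of Theorem \ref{TP1}. By Corollary \ref{CT1}, condition {\bf(M3)} then holds in all cases.

\begin{Lemma}\label{LT3}
Let $Q\subset\Omega$ be compact. There are positive numbers $\delta=\delta(\ep)\to0$ and a decomposition $\vr_{\ep,\rm res}=\vr_{\ep,1}+\vr_{\ep,2}$ into non--negative parts such that
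\[
\capa\big((Q\setminus\Ome)^\delta\big)\to0,\quad a_\ep:=\|\vr_{\ep,1}\vue\|_{L^2L^2}\to0,\quad b_\ep:=\delta^{-1}\|\vr_{\ep,2}|\vue|^2\|_{L^1L^1}\to0.
\]
\end{Lemma}

\begin{proof}
We use \eqref{B1}, \eqref{B2}, and the inequalities of H\"older and Sobolev.

\emph{The case $\ell=0$.} Take $\delta\le\ep$ so small that $\capa((Q\setminus\Ome)^\delta)\le\capa(Q\setminus\Ome)+\ep$, and let $\vr_{\ep,2}=0$. Here $W^{1,2}_0(D)\hookrightarrow L^{2\gamma/(\gamma-2)}(D)$, so $a_\ep\lesssim\Ma^{2/\gamma}$.

\emph{The case $d=3$, $\gamma<3$.} Take $\delta=L\ell$, where $L=L(\ep)\to\infty$ so slowly that $\delta$ and the capacity tend to zero. This is possible by Lemma \ref{LT1}. Let $\vr_{\ep,1}$ be the part of $\vr_{\ep,\rm res}$ on $\{\vre\le1/\delta\}$. As $\Ma^2=\ell^{3-\gamma}$,
\[
\int_D\vr_{\ep,1}^3\dx\lesssim\delta^{\gamma-3}\Ma^2=L^{\gamma-3},\qquad
\int_D\vr_{\ep,2}^{3/2}\dx\lesssim\delta^{\gamma-3/2}\Ma^2=\delta^{3/2}L^{\gamma-3}.
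\]
Since $\vue$ is bounded in $L^2L^6$, we get $a_\ep^2+b_\ep\lesssim L^{2(\gamma-3)/3}\to0$.

\emph{The case $d=2$, $\gamma<2$.} Take $\delta=\Ma$ and $\vr_{\ep,1}=0$. Then $b_\ep\lesssim\Ma^{2/\gamma-1}\to0$.

\emph{The case $d=2$, $\gamma=2$.} Take $\delta=\ell^{1/L}$, where $L\to\infty$ so slowly that $L\le1/\Ma$ and the capacity tends to zero, again by Lemma \ref{LT1}. Put $n=\log(1/\delta)=(L\,\Ma^2)^{-1}\ge1/\Ma$, and let $\vr_{\ep,1}$ be the part of $\vr_{\ep,\rm res}$ on $\{\vre\le\delta^{-3}\}$. Then $\int_D\vr_{\ep,2}^{3/2}\dx\lesssim\delta^{3/2}\Ma^2$, so $b_\ep\lesssim\Ma^{4/3}$. For $\frac1q=\frac12-\frac1n$, interpolation gives
\[
\|\vr_{\ep,1}\|_{L^\infty L^q}\lesssim\delta^{-6/n}\Ma^{1-2/n}\lesssim\Ma.
\]
The two--dimensional inequality $\|v\|_{L^n}\lesssim\sqrt n\,\|v\|_{W^{1,2}}$ yields $a_\ep\lesssim\Ma\sqrt n=L^{-1/2}$.
\end{proof}

\begin{Proposition}\label{PT2}
For every $\bfphi\in C^\infty_c(\Omega;R^d)$ there are $\bfphi_\ep\in C^\infty_c(\Ome;R^d)$, solenoidal if $\bfphi$ is, such that
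\begin{gather}
\bfphi_\ep\to\bfphi\mbox{ in }W^{1,2}_0(D;R^d),\qquad\Ma\,\|\Div\bfphi_\ep\|_{L^\infty}\to0,\label{T8}\\
\int_0^T\!\!\int_D\vre|\vue|^2|\Grad\bfphi_\ep-\Grad\bfphi|\dx\dt\to0.\label{T9}
\end{gather}
\end{Proposition}

\begin{proof}
Choose an open set $U$ with $\supp\bfphi\subset U\Subset\Omega$, and a compact neighbourhood $Q\subset\Omega$ of $\overline U$. Let $\delta,a_\ep,b_\ep$ be as in Lemma \ref{LT3}, and pick $\Lambda_\ep\to\infty$ with $\Lambda_\ep a_\ep\to0$. Let $Z_\ep$ be the set given by Lemma \ref{LT2} for $\vue,\delta,\Lambda_\ep$. Then
\[
K_\ep=(Q\setminus\Ome)^\delta\cup Z_\ep\quad\mbox{satisfies}\quad\capa(K_\ep)\to0.
\]
We apply Proposition \ref{PT1} with $\theta=\theta_\ep\to0$ so slowly that $C_\ep=C(U,\bfphi,\theta_\ep)$ satisfies
\[
C_\ep\big(\capa(K_\ep)^{1/2}+b_\ep+\Ma\big)\to0.
\]
Set $\bfz_\ep=\bfphi_{K_\ep}$ and $\bfphi_\ep=\omega_\delta*\bfz_\ep$. For small $\ep$, the support of $\bfphi_\ep$ lies in $Q$ and does not meet $Q\setminus\Ome$, so it lies in $\Ome$. Relation \eqref{T8} follows from \eqref{T1}, and so does $\|\Grad\bfphi_\ep\|_{L^\infty}\lesssim C_\ep/\delta$.

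The contribution of $\{\vre\le2\ovr\}$ to \eqref{T9} is at most
\[
2\ovr\,\|\vue\|^2_{L^2L^4}\|\Grad\bfphi_\ep-\Grad\bfphi\|_{L^2}\to0.
\]
On the complement, the term with $\Grad\bfphi$ is of order $\Ma^{2/\gamma}$. For the term with $\Grad\bfphi_\ep$, we use \eqref{T7} with $g=\vr_{\ep,1}|\vue|$ and obtain
\[
\int_0^T\!\!\int_D(\vr_{\ep,1}+\vr_{\ep,2})|\vue|^2|\Grad\bfphi_\ep|\dx\dt\lesssim\Lambda_\ep a_\ep\|\Grad\bfz_\ep\|_{L^2}+C_\ep b_\ep\to0.\qedhere
\]
\end{proof}

\section{Convergence}\label{C}

We prove Theorem \ref{TP1}, working along a subsequence for which \eqref{P14} holds.

\subsection{Asymptotic limit in the equation of continuity}

Relations \eqref{B3} and \eqref{B4} give $\Div\vu=0$. Applying {\bf(M1)} to $\int_0^T\psi\vue\dt$, we get $\int_0^T\psi\vu\dt\in W^{1,2}_0(\Omega;R^d)$ for every $\psi\in L^2(0,T)$. Hence $\vu\in L^2(0,T;W^{1,2}_0(\Omega;R^d))$.

\subsection{The acoustic equation}

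Let $\bfphi\in C^\infty_c(\Omega;R^d)$, take $\bfphi_\ep$ from Proposition \ref{PT2}, and set $A_\ep(t)=\int_D\vme\cdot\bfphi_\ep\dx$. By \eqref{B3} and \eqref{T8},
\begin{equation}\label{C1}
\|A_\ep\|_{L^\infty(0,T)}\lesssim1,\qquad A_\ep-\int_D\vme\cdot\bfphi\dx\to0\mbox{ in }L^\infty(0,T).
\end{equation}
By \eqref{P8}, $A_\ep$ has an absolutely continuous representative, and
\begin{gather*}
A_\ep'=h_\ep+\frac1{\Ma^2}\int_D(p(\vre)-p(\ovr))\Div\bfphi_\ep\dx,\\
h_\ep=\int_D\big[(\vre\vue\otimes\vue-\mathbb S(\Grad\vue)):\Grad\bfphi_\ep+\vre\vc f\cdot\bfphi_\ep\big]\dx.
\end{gather*}
The functions $h_\ep$ are bounded in $L^1(0,T)$ by \eqref{B1}, \eqref{T8}, and \eqref{T9}. In the pressure term we insert \eqref{B5}. On $\{\vre\le2\ovr\}$ we use $\Div\bfphi_\ep\to\Div\bfphi$ in $L^2$, and on the complement we use $\Ma\|\Div\bfphi_\ep\|_{L^\infty}\to0$. In view of \eqref{B2} and \eqref{B6}, this gives
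\begin{equation}\label{C2}
\Ma\,A_\ep'=c^2\int_Ds_\ep\Div\bfphi\dx+e_\ep+\Ma\,h_\ep,\qquad e_\ep\to0\mbox{ in }L^\infty(0,T).
\end{equation}
If $\bfphi$ is solenoidal, then $A'_\ep=h_\ep$. In that case $A_\ep$ is bounded in $W^{1,1}(0,T)$, hence precompact in $L^2(0,T)$, and
\begin{equation}\label{C3}
\int_D\vme\cdot\bfphi\dx\to\int_D\ovr\vu\cdot\bfphi\dx\mbox{ in }L^2(0,T)\quad\mbox{whenever }\Div\bfphi=0.
\end{equation}

\subsection{Asymptotic limit in the momentum equation}

Fix $\psi\in C^\infty_c[0,T)$ and a solenoidal $\bfphi\in C^\infty_c(\Omega;R^d)$, and use $\psi\bfphi_\ep$ in \eqref{P8}. The pressure term vanishes. All the other terms except the convective one converge by \eqref{P13}, \eqref{P14}, \eqref{T8}, and Section \ref{B}. By \eqref{T9} and \eqref{B3}, it remains to show
\begin{equation}\label{C4}
\int_0^T\psi\int_D\vue\otimes\vue:\Grad\bfphi\dx\dt\to\int_0^T\psi\int_D\vu\otimes\vu:\Grad\bfphi\dx\dt.
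\end{equation}
We adapt the local method of Lions and Masmoudi \cite{LM}. For $0<\kappa<\dist[\supp\bfphi,\partial\Omega]$, let
\[
\vc v_\ep=\omega_\kappa*\vme,\quad q_\ep=\omega_\kappa*s_\ep,\quad\vc v=\ovr\,\omega_\kappa*\vu.
\]
By \eqref{B1} and \eqref{B3}, both $\limsup_{\ep\to0}\|\vc v_\ep-\ovr\vue\|_{L^2L^2}$ and $\|\vc v-\ovr\vu\|_{L^2L^2}$ are $O(\kappa)$. It therefore suffices to prove \eqref{C4} with $\vc v_\ep,\vc v$ in place of $\vue,\vu$, for fixed $\kappa$. The functions $\vc v_\ep$, $q_\ep$ and each of their spatial derivatives are then bounded uniformly in $\ep$, $t$, and $x$. We use the identity
\begin{equation}\label{C5}
[\Div(\vc v_\ep\otimes\vc v_\ep)]_i=v_{\ep,i}\Div\vc v_\ep+\sum_jv_{\ep,j}(\partial_jv_{\ep,i}-\partial_iv_{\ep,j})+\frac12\partial_i|\vc v_\ep|^2.
\end{equation}

Fix $x\in\supp\bfphi$. The quantity $(\partial_jv_{\ep,i}-\partial_iv_{\ep,j})(\cdot,x)$ is the integral of $\vme$ against a solenoidal test field in $\Omega$. By \eqref{C3}, it converges strongly in $L^2(0,T)$. Since $\vc v_\ep(\cdot,x)\to\vc v(\cdot,x)$ weakly in $L^2(0,T)$, the sum in \eqref{C5}, integrated against $\psi$, converges to the same expression for $\vc v$.

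For the first term, let $A_\ep$ correspond to the test field $\omega_\kappa(x-\cdot)\vc e_i$. At the point $x$, relations \eqref{C1}, \eqref{B4}, and \eqref{C2} give
\begin{align*}
\int_0^T\psi\,v_{\ep,i}\Div\vc v_\ep\dt&=-\Ma\int_0^T\psi A_\ep\partial_tq_\ep\dt+o(1)\\
&=\int_0^T\psi\,q_\ep\,\Ma\,A'_\ep\dt+o(1)=-\frac{c^2}2\int_0^T\psi\,\partial_i(q_\ep^2)\dt+o(1).
\end{align*}
Here the boundary term and the term with $\psi'$ are $O(\Ma)$. Thus
\[
\int_0^T\psi\Big[\vc v_\ep\Div\vc v_\ep+\frac{c^2}2\Grad(q_\ep^2)\Big]\dt\to0
\]
pointwise and boundedly on $\supp\bfphi$. We now integrate \eqref{C5} against $\psi\bfphi$. The gradients drop out and $\Div\vc v=0$, so dominated convergence yields \eqref{C4}. This proves \eqref{P10} for the products $\psi\bfphi$, and by density for all admissible test functions.

\subsection{Asymptotic limit in the energy inequality}\label{CE}

Multiply \eqref{P9} by $0\le\psi\in C[0,T]$ and integrate. Dropping the potential energy and using \eqref{B3}, we obtain
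\begin{multline}\label{C6}
\limsup_{\ep\to0}\int_0^T\psi(\tau)\Big[\int_D\frac{\ovr}2|\vue|^2(\tau,\cdot)\dx+\mu\int_0^\tau\!\!\int_D|\Grad\vue|^2\dx\dt\Big]\D\tau\\
\le\int_0^T\psi(\tau)\Big[E_0+\int_0^\tau\!\!\int_D\ovr\vc f\cdot\vu\dx\dt\Big]\D\tau.
\end{multline}
Weak lower semicontinuity gives \eqref{P11}, and in particular $\vu\in L^\infty L^2$. This proves (i).

If \eqref{P11} is an equality, take $\psi=1$. Then \eqref{C6} and \eqref{P14} imply that $\vue\to\vu$ in the Hilbert norm whose square is $\int_0^T\int_D\big[\frac{\ovr}2|\vu|^2+\mu(T-t)|\Grad\vu|^2\big]\dx\dt$. This proves (ii). Note that this last argument uses no hypothesis on $\Ome$.

\subsection{Strong convergence for ill--prepared data}

We prove (iii). If acoustic oscillations persisted, we could select a single frequency at which they do, and obtain a solution of \eqref{P15}. For a function $g$ on $(0,T)$, write $\widehat g(\tau)=\int_0^Te^{-i\tau t}g(t)\dt$. Let $k=\Ma\,\tau$ and $\vc z_\ep=\vue-\vu$.

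\medskip
{\bf Step 1.} We claim that for all $\bfphi,\bfz\in C^\infty_c(\Omega;R^d)$ with $\Div\bfz=0$, the functions
\begin{equation}\label{C7}
X_\ep[\bfphi](\tau)=\int_D\widehat{\vc z}_\ep(\tau)\cdot\frac{k^2\bfphi+c^2\Grad\Div\bfphi}{1+k^2}\dx,\qquad
Y_\ep[\bfz](\tau)=\int_D\widehat{\vc z}_\ep(\tau)\cdot\bfz\dx
\end{equation}
tend to zero in $L^2(R)$. For $Y_\ep$, this follows from \eqref{C3}, \eqref{B3}, and Plancherel's theorem.

For $X_\ep$, put $B_\ep=\int_Ds_\ep\Div\bfphi\dx$ and $N_\ep=\int_D\vme\cdot\Grad\Div\bfphi\dx$, so that $\Ma\,B'_\ep=N_\ep$ by \eqref{B4}. The functions $A_\ep$, $B_\ep$ are uniformly bounded, and $h_\ep$ is bounded in $L^1$. Integrating by parts and using \eqref{C2}, we find, uniformly in $\tau$,
\[
ik\widehat A_\ep=c^2\widehat B_\ep+\widehat e_\ep+O(\Ma),\qquad ik\widehat B_\ep=\widehat N_\ep+O(\Ma).
\]
Eliminating $\widehat B_\ep$ gives
\[
\frac{|k^2\widehat A_\ep+c^2\widehat N_\ep|}{1+k^2}\lesssim|\widehat e_\ep|+\frac{\Ma}{\sqrt{1+k^2}}.
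\]
The right--hand side tends to zero in $L^2(R)$, because $\int_R\Ma^2(1+k^2)^{-1}\D\tau=\pi\,\Ma$. By \eqref{C1} and \eqref{B3}, the claim holds with $\vue$ in place of $\vc z_\ep$. It also holds with $\vu$ in place of $\vc z_\ep$, by $\Div\vu=0$ and dominated convergence. The claim follows.

\medskip
{\bf Step 2.} Choose sequences $(\bfphi_j)$ and $(\bfz_j)$ that are $W^{2,2}$--dense in $C^\infty_c(\Omega;R^d)$ and in its solenoidal subspace, respectively. By Step 1, there are integers $j_\ep\to\infty$ such that
\[
F_\ep=j_\ep\sum_{j\le j_\ep}\big(|X_\ep[\bfphi_j]|^2+|Y_\ep[\bfz_j]|^2\big)\quad\mbox{satisfies}\quad\int_RF_\ep\D\tau\le1.
\]
Suppose that $\|\vc z_\ep\|_{L^2L^2}$ stays away from zero along a subsequence. By \eqref{B1} and Plancherel's theorem, there is $M$ independent of $\ep$ such that the inequality
\begin{equation}\label{C8}
\|\widehat\vu_\ep(\tau)\|^2_{W^{1,2}}+\|\widehat\vu(\tau)\|^2_{W^{1,2}}+F_\ep(\tau)<M\|\widehat{\vc z}_\ep(\tau)\|^2_{L^2}
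\end{equation}
holds after integration over $\tau\in R$. Hence it holds at some $\tau=\tau_\ep$.

Let $n_\ep=\|\widehat{\vc z}_\ep(\tau_\ep)\|_{L^2}>0$. The fields $\widehat\vu_\ep(\tau_\ep)/n_\ep$ and $\widehat\vu(\tau_\ep)/n_\ep$ are bounded in $W^{1,2}_0(\Ome;\mathbb C^d)$ and $W^{1,2}_0(\Omega;\mathbb C^d)$, respectively. By {\bf(M1)} and Rellich's theorem, along a subsequence,
\[
\frac{\widehat{\vc z}_\ep(\tau_\ep)}{n_\ep}\to\vc w\mbox{ in }L^2,\quad\vc w\in W^{1,2}_0(\Omega;\mathbb C^d),\quad\|\vc w\|_{L^2}=1,\quad
\frac{\Ma^2\tau_\ep^2}{1+\Ma^2\tau_\ep^2}\to\vartheta\in[0,1].
\]
Since $F_\ep(\tau_\ep)\le Mn_\ep^2$ and $j_\ep\to\infty$, we obtain from \eqref{C7}
\[
\vartheta\vc w+(1-\vartheta)c^2\Grad\Div\vc w=0,\qquad\partial_iw_j=\partial_jw_i\quad\mbox{in }\mathcal D'(\Omega).
\]
If $\vartheta=1$, then $\vc w=0$. If $0<\vartheta<1$, the real and imaginary parts of $\vc w$ solve \eqref{P15}, so $\vc w=0$. If $\vartheta=0$, then $\Delta\vc w=\Grad\Div\vc w=0$ in $\Omega$, and again $\vc w=0$. Each case contradicts $\|\vc w\|_{L^2}=1$. This completes the proof of Theorem \ref{TP1}. \qed

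\section{Applications}\label{A}

\subsection{Necessity of Mosco convergence}

We prove Theorem \ref{TP2}. One implication is contained in Theorem \ref{TP1}. Assume therefore that, for every $\vc f$, all weak limit points are Leray--Hopf solutions in $\Omega$.

\medskip
{\bf Condition (M2).} Let $\bfphi\in C^\infty_c(\Omega;R^d)$ be solenoidal, and set
\[
\vc U=t\bfphi,\qquad\vc f=\partial_t\vc U+\vc U\cdot\Grad\vc U-\frac\mu{\ovr}\Delta\vc U.
\]
Then $\vc U$ solves the incompressible system with zero datum and satisfies the energy equality. If $\vu$ is a Leray--Hopf solution with the same data, testing \eqref{P10} by $\vc U$ and using \eqref{P11} gives
\[
\|(\vu-\vc U)(\tau)\|^2_{L^2}\le2\|\Grad\vc U\|_{L^\infty}\int_0^\tau\|\vu-\vc U\|^2_{L^2}\dt,
\]
so $\vu=\vc U$. Hence $\vue\to\vc U$ weakly. By the argument of Section \ref{CE}, the convergence is strong in $L^2(0,T/2;W^{1,2}_0(D;R^d))$. Consequently,
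\[
W^{1,2}_0(\Ome;R^d)\ni\frac8{T^2}\int_0^{T/2}\vue\dt\to\bfphi\quad\mbox{strongly}.
\]
As in the proof of Corollary \ref{CT1}, inequality \eqref{T6} yields condition (c), and hence {\bf(M2)}.

\medskip
{\bf Condition (M1).} Suppose that, along a subsequence, $v_\ep\in W^{1,2}_0(\Ome)$ converge weakly to $v\notin W^{1,2}_0(\Omega)$. We may assume that $|\Grad v_\ep|^2$ converge weakly-(*) to a finite measure $\nu$. As $\Omega$ is Lipschitz, $v\ne0$ on a subset of $D\setminus\overline\Omega$ of positive measure. In this subset, choose an $L^2$--Lebesgue point $x_0$ of $v$ such that $\nu(\overline B_r(x_0))=O(r^d)$ as $r\to0$. Normalize $v(x_0)=1$, and put
\[
K_{\ep,r}=\{y\in\overline B_1(0):\ x_0+ry\notin\Ome\}.
\]
Inequality \eqref{T6} in the variable $y$ gives
\[
\limsup_{\ep\to0}\capa(K_{\ep,r})\lesssim r^{-d}\int_{B_{2r}(x_0)}|v-1|^2\dx+r^{2-d}\nu(\overline B_{2r}(x_0))\to0\quad\mbox{as }r\to0.
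\]
Fix a non--zero solenoidal $\bfphi\in C^\infty_c(B_{1/2}(0);R^d)$. Let $\theta=\frac14\|\bfphi\|_{L^2}$, and let $C$ be the constant of Proposition \ref{PT1} for $U=B_{1/2}(0)$. Fix $r$ so small that
\[
B_{2r}(x_0)\subset D\setminus\overline\Omega,\qquad C\limsup_{\ep\to0}\capa(K_{\ep,r})^{1/2}<\theta.
\]

Take $\vc f(x)=\bfphi((x-x_0)/r)$. This force vanishes in $\Omega$, so the only Leray--Hopf solution is zero, and $\vue\to0$ weakly. Letting $\tau\to T$ in \eqref{P9}, we get $\|\vue\|_{L^2W^{1,2}}\to0$. In the present range of $\gamma$, this implies $\|\vme\|_{L^2L^2}\to0$.

Choose $\delta=\delta(\ep)\to0$ with $\capa(K_{\ep,r}^{\delta/r})\le\capa(K_{\ep,r})+\ep$. Let $Z_\ep$ be the set of Lemma \ref{LT2} for $\vue$, $\delta$, and $\Lambda=1$. Then $\capa(Z_\ep)\to0$. We apply Proposition \ref{PT1} to $K_{\ep,r}^{\delta/r}\cup r^{-1}(Z_\ep-x_0)$, return to the variable $x$, and convolve with $\omega_\delta$. This produces solenoidal fields $\bfphi_\ep\in C^\infty_c(\Ome;R^d)$, bounded in $W^{1,2}$, such that
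\[
\liminf_{\ep\to0}\int_D\vc f\cdot\bfphi_\ep\dx\ge\frac12\|\vc f\|^2_{L^2(D)},\qquad
\int_0^T\!\!\int_D\vre|\vue|^2|\Grad\bfphi_\ep|\dx\dt\lesssim\|\vme\|_{L^2L^2}\to0.
\]
Now use $\psi\bfphi_\ep$ in \eqref{P8}, with $\psi\in C^\infty_c(0,T)$ and $\int_0^T\psi\dt=1$. The force term stays away from zero, while all the other terms tend to zero. This contradiction proves {\bf(M1)} and Theorem \ref{TP2}. \qed

\subsection{Comparison with the earlier rate conditions}

\begin{Lemma}\label{LA1}
Suppose that {\bf(M2)} holds with approximating fields that satisfy either \eqref{P5}, or
\begin{equation}\label{A1}
d=3,\quad\bfphi_\ep\in W^{1,q}_0(\Ome;R^3),\quad\Ma^{2/\gamma}\|\Grad\bfphi_\ep\|_{L^q}\to0,\quad q=\frac{3\gamma}{2\gamma-3}.
\end{equation}
Then {\bf(M3)} holds.
\end{Lemma}

The rate in \eqref{A1} is the one required in \cite{BLMO}.

\begin{proof}
By Corollary \ref{CT1}, we may assume $\ell>0$. Let $Q$, $\chi$, $\bfphi$ be as in its proof. If $\delta\to0$, the fields $\bfphi_\ep$ are continuous, and $|\bfphi_\ep|\le\frac12$ on $(Q\setminus\Ome)^\delta$, then
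\[
\capa\big((Q\setminus\Ome)^\delta\big)\le4\|\chi(1-\bfphi_\ep\cdot\vc e_1)\|^2_{W^{1,2}}\to0.
\]

Let $d=3$ and $\gamma<3$, so that $q>3$. Interpolation with the $L^2$ bound shows that \eqref{P5} implies \eqref{A1}. By Morrey's inequality, on $(Q\setminus\Ome)^\ell$,
\[
|\bfphi_\ep|\lesssim\ell^{1-3/q}\|\Grad\bfphi_\ep\|_{L^q}=\Ma^{2/\gamma}\|\Grad\bfphi_\ep\|_{L^q}\to0.
\]
So we may take $\delta=\ell$.

Let $d=2$ and $\gamma\le2$, so that $r>2$ in \eqref{P5}. Morrey's inequality allows us to take $\delta=\Ma^L$ with a large fixed $L$. By Lemma \ref{LT1}, also $\capa((Q\setminus\Ome)^{\Ma})\to0$, and $\ell\le\Ma$.
\end{proof}

\subsection{Domains perforated by tiny holes}

Let $\Ome=\Omega\setminus K_\ep$, where the compact set $K_\ep$ is covered by $N(\ep)$ balls of radii $r_i(\ep)<\frac12$. The balls may overlap and may meet $\partial\Omega$. Condition {\bf(M1)} is trivially satisfied. A small ball of radius $r$ has capacity of order $r$ if $d=3$, and of order $|\log r|^{-1}$ if $d=2$. By subadditivity and Corollary \ref{CT1}, we obtain the following.

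\begin{Corollary}\label{CA1}
Theorem \ref{TP1} applies to $\Ome=\Omega\setminus K_\ep$ in each of the following cases:
\begin{itemize}
\item $d=3$ and $\sum_ir_i(\ep)\to0$, with $N(\ep)\,\Ma^{2/(3-\gamma)}\to0$ if $\gamma<3$;
\item $d=2$ and $\sum_i|\log r_i(\ep)|^{-1}\to0$, with $N(\ep)\,\Ma^2\to0$ if $\gamma=2$, and $N(\ep)/|\log\Ma|\to0$ if $\gamma<2$.
\end{itemize}
\end{Corollary}

The restriction on the Mach number, where there is one, involves only the number of holes. Consider for example $N\approx\ep^{-3}$ holes of radius $\ep^\alpha$, $\alpha>3$, in three dimensions. The criterion given in \cite{BFO} is $\Ma^2\lesssim\ep^{\alpha\gamma}$, which becomes more restrictive as the holes shrink. Corollary \ref{CA1} requires $\Ma^2=o(\ep^{9-3\gamma})$ if $\gamma<3$, independently of $\alpha$, and only $\Ma\to0$ if $\gamma\ge3$.

\subsection{Thin frames and Hausdorff convergence}

In some geometries, no rate is needed for any admissible exponent.

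\begin{Corollary}\label{CA2}
Let {\bf(M1)} hold. Suppose there is a compact set $\Sigma$ with $\capa(\Sigma)=0$ such that every compact subset of $\Omega\setminus\Sigma$ lies in $\Ome$ for small $\ep$. Then Theorem \ref{TP1} applies for every $\gamma>d/2$ and every $\Ma(\ep)\to0$.
\end{Corollary}

\begin{proof}
Given a compact $Q\subset\Omega$ and $\delta>0$, we have $(Q\setminus\Ome)^{\ell(\ep)}\subset\Sigma^\delta$ for small $\ep$. Since $\capa(\Sigma^\delta)\to0$ as $\delta\to0$, condition {\bf(M3)} holds, and so does {\bf(M2)} by Corollary \ref{CT1}.
\end{proof}

The choice $\Sigma=\emptyset$ covers domains that satisfy {\bf(M1)} and converge in the Hausdorff complementary topology. For $d=3$, we may take for $\Sigma$ any finite union of compact rectifiable curves, which may intersect. This covers thin frames shrinking to such curves, with no John condition and no relation between their thickness and the Mach number.

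\end{document}
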